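\documentclass{amsart}

\usepackage[a4paper,margin=3.06cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\theoremstyle{remark}
\newtheorem{Claim}[Thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mn}{\mathbf{M}_n}
\newcommand{\Mk}{\mathbf{M}_k}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Traces}[1]{\mathrm{T}(#1)}

\title[Density of Extreme Traces on Free Products]{An Elementary Proof of the Density of Extreme Traces on the Free Group and on Free Products of Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

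\begin{abstract}
We give a one-page proof of the theorem of Orovitz, Slutsky and Vigdorovich that the traces on $A_0*C(X)*C(Y)$ form a Poulsen simplex, where $A_0$ is separable and unital and $X,Y$ are compact metrizable spaces without isolated points. This covers the non-abelian free groups. The only perturbations are moving finitely many points and conjugating by a scalar matrix. The corresponding theorem for $\Mn(\C)*\Mn(\C)$, for every $n\geq 2$, is then deduced from this one by polar decomposition.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{trace} on a countable group $G$ we mean a positive definite class function taking the value $1$ at the identity. Traces on $G$ are the same as tracial states on the maximal $C^*$-algebra $C^*(G)$. For every separable unital $C^*$-algebra $A$, the set $\Traces{A}$ of tracial states, equipped with the weak-$*$ topology, is a metrizable Choquet simplex \cite[3.1.18]{Sak71}. It is called a \emph{Poulsen simplex} when its extreme points are dense; we allow it to be empty. Up to affine homeomorphism there is exactly one such simplex with more than one point \cite{Pou61,LOS78}.

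Orovitz, Slutsky and Vigdorovich \cite{OSV23} discovered that this simplex is the trace space of many free products. The statements below are known. The contribution of this paper is a short proof of them which uses only textbook facts.

\subsection*{The free group}
The main theorem of \cite{OSV23} reads as follows.

\begin{Thm}\label{thm:groups}
If $G_0,G_1,G_2$ are countable groups, and $G_1,G_2$ are infinite and abelian, then the traces on $G_0*G_1*G_2$ form a Poulsen simplex.
\end{Thm}

Taking $G_1=G_2=\Z$ and $G_0$ free gives:

\begin{Cor}
For $2\leq d\leq\infty$, the extreme traces on the free group $F_d$ are dense among all traces.
\end{Cor}

\subsection*{Free products of commutative $C^*$-algebras}
Free products of $C^*$-algebras will always be unital and universal. We prove Theorem \ref{thm:groups} in the more general form of \cite[Theorem 1.5]{OSV23}.

\begin{Thm}\label{thm:commutative}
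Let $A_0$ be a separable unital $C^*$-algebra, and let $X,Y$ be compact metrizable spaces without isolated points. Then $\Traces{A_0*C(X)*C(Y)}$ is a Poulsen simplex.
\end{Thm}

Theorem \ref{thm:groups} follows because $C^*(G_0*G_1*G_2)=C^*(G_0)*C(\widehat{G}_1)*C(\widehat{G}_2)$, and an infinite compact group has no isolated points.

The original proof uses the Borel isomorphism theorem to make a perturbed copy of $C(X)$ generate a prescribed abelian von Neumann algebra. Ioana, Spaas and Vigdorovich \cite{ISV24} later determined which free products have a Poulsen trace simplex, by conjugating one free factor by a unitary close to $1$. When one of the two subalgebras is diffuse their factoriality argument is short, but it relies on the structure theory of free products of von Neumann algebras from \cite{IPP08}. The proof of Gao, Ioana and Vigdorovich \cite{GIV26}, which covers free groups and surface groups, also works inside such free products. An earlier result of Dabrowski \cite[Corollary 5]{Dab10} treats free products of copies of $C([-1,1])$ by free probability. None of these tools is needed here.

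\subsection*{Free products of matrix algebras}
Write $\Mn=\Mn(\C)$. Musat and R\o rdam \cite{MR21} asked whether $\Traces{\Mn*\Mn}$ is a Poulsen simplex. This was proved for $n\geq4$ in \cite[Theorem 1.6]{OSV23}, by a second and much longer construction together with real algebraic geometry. It was proved for $n\geq 2$ in \cite{ISV24}, using iterated amalgamated free products. We show that it is a corollary of Theorem \ref{thm:commutative}.

\begin{Thm}\label{thm:matrix}
Let $A_0$ be a separable unital $C^*$-algebra and let $n\geq2$. Then $\Traces{A_0*\Mn*\Mn}$ is a Poulsen simplex.
\end{Thm}

\subsection*{Concluding remarks}
From \cite{OSV23} we take the plan of placing factor representations along the diagonal of a matrix algebra over their tensor product, and perturbing until they generate it. Conjugating one free factor is the perturbation of \cite{ISV24}, although our unitary is just a scalar matrix. Recovering diagonal blocks from their disjoint spectra is an old device in the study of generators of operator algebras, see for instance \cite{Wog69,OZ76}. The simplification comes from making the spectra finite \emph{before} decomposing into extreme traces. After that, a single formula with finitely many parameters gives all the approximating traces.

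Surjections of $\Mn*\Mn$ onto matrix algebras over other $C^*$-algebras were used in \cite{MR21} and \cite[\S4.4]{OSV23} to exhibit Poulsen faces. What we add is that a \emph{dense} set of traces factors through surjections to whose targets Theorem \ref{thm:commutative} applies.

We do not recover the general classification or the Wasserstein density of \cite{ISV24}. Among the special classes of traces studied in \cite[\S6]{OSV23}, we discuss only the finite-dimensional ones (Remark \ref{rmk:fd}).

\subsection*{Structure of the paper}
The standard facts we use are listed in \S\ref{sec:prelim}. Theorem \ref{thm:commutative} is proved in \S\ref{sec:commutative}, and Theorem \ref{thm:matrix} is deduced from it in \S\ref{sec:matrix}.

\section{Preliminaries}\label{sec:prelim}

All homomorphisms are unital $*$-homomorphisms. We write $E_{ij}$ for the matrix units of $\Mn$ and $\tr_n$ for its normalized trace, and we identify $\Mn(B)$ with $\Mn\otimes B$. A subalgebra of $\Mn(B)$ containing $\Mn\otimes1$ has the form $\Mn(C)$, where $C$ consists of the entries of its elements.

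\subsection{Tracial representations}
A \emph{tracial von Neumann algebra} $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state.

\begin{Thm}[{See \cite[\S6.8]{Dix77}}]\label{thm:factor}
Every trace on a unital $C^*$-algebra $A$ has the form $\tau\circ\pi$, where $\pi$ is a homomorphism from $A$ to a tracial von Neumann algebra $(M,\tau)$. Such a trace is extreme if and only if $\pi(A)''$ is a factor.
\end{Thm}

We also use that a tensor product of finitely many factors is a factor. In \S\ref{sec:matrix} we need two properties of a tracial von Neumann algebra: projections with the same center-valued trace are equivalent, and each element $x$ can be written as $v|x|$ with $v$ unitary. For all of this see \cite{KR86}.

\subsection{Approximation of traces}

\begin{Lemma}\label{lem:continuity}
Let $\pi,\pi_1,\pi_2,\ldots$ be homomorphisms from $A$ to $(M,\tau)$. If $\|\pi_i(a)-\pi(a)\|\to0$ for all $a$ in a generating set of $A$, then $\tau\circ\pi_i\to\tau\circ\pi$.
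\end{Lemma}

\begin{proof}
Homomorphisms are contractive, so the elements $a$ with $\|\pi_i(a)-\pi(a)\|\to0$ form a closed $*$-subalgebra of $A$.
\end{proof}

\section{Free products of commutative $C^*$-algebras}\label{sec:commutative}

In this section we prove Theorem \ref{thm:commutative}. Let $A=A_0*C(X)*C(Y)$ and fix metrics on $X$ and $Y$. We must show that a given $\varphi\in\Traces{A}$ is a limit of extreme traces, and for this we may restrict $\varphi$ to any dense subset of $\Traces{A}$.

\medskip
\noindent{\bf Step 1: making the spectra finite.}
Write $\varphi=\tau\circ\pi$ as in Theorem \ref{thm:factor}. By the spectral theorem, $\pi|_{C(X)}$ extends to a homomorphism from the bounded Borel functions on $X$ into $M$. Given $\delta>0$, choose a finite set $S\subseteq X$ and a Borel map $r:X\to S$ which moves each point by at most $\delta$. The homomorphism $f\mapsto\pi(f\circ r)$ factors through $C(S)$. By uniform continuity, $\|\pi(f\circ r)-\pi(f)\|\to0$ as $\delta\to0$ for each $f\in C(X)$.

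Do the same for $C(Y)$, with a finite set $T\subseteq Y$, and leave $\pi|_{A_0}$ unchanged. By Lemma \ref{lem:continuity}, we may thus assume that $\varphi$ factors through the restriction map
\[
\theta:A\to B:=A_0*C(S)*C(T).
\]
Let $p_s$ $(s\in S)$ and $q_t$ $(t\in T)$ be the minimal projections of $C(S)$ and $C(T)$.

\medskip
\noindent{\bf Step 2: decomposing the trace.}
Apply the Krein--Milman theorem to $\Traces{B}$, using rational weights and allowing repetitions. We may then assume that
\[
\varphi=\frac1k\sum_{j=1}^k\psi_j\circ\theta
\]
with $\psi_1,\ldots,\psi_k$ extreme traces on $B$. Let $\sigma_j:B\to N_j=\sigma_j(B)''$ be the corresponding factor representations. Regard all of them as maps into the factor $N=N_1\bar\otimes\cdots\bar\otimes N_k$ with its product trace $\tau_N$. Then $\psi_j=\tau_N\circ\sigma_j$, and the algebras $\sigma_j(B)$ together generate $N$.

\medskip
\noindent{\bf Step 3: moving the points and rotating the basis.}
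For points $x_{js}\in X$ and $y_{jt}\in Y$ (where $1\le j\le k$, $s\in S$, $t\in T$) and a unitary $u\in\Mk$, define a homomorphism $\rho:A\to\Mk\otimes N$ by
\begin{align*}
\rho(a)&=\sum_{j}E_{jj}\otimes\sigma_j(a), && a\in A_0,\\
\rho(f)&=\sum_{j,s}f(x_{js})\,E_{jj}\otimes\sigma_j(p_s), && f\in C(X),\\
\rho(g)&=\sum_{j,t}g(y_{jt})\,uE_{jj}u^*\otimes\sigma_j(q_t), && g\in C(Y).
\end{align*}
This is well defined, as the projections in each of the last two lines are orthogonal with sum $1$. By Lemma \ref{lem:continuity}, the trace $(\tr_k\otimes\tau_N)\circ\rho$ depends continuously on the parameters. It equals $\varphi$ when $x_{js}=s$, $y_{jt}=t$ and $u=1$.

Arbitrarily near these values there are parameters for which
\begin{equation}\label{eq:generic}
\text{the $x_{js}$ are distinct,\quad the $y_{jt}$ are distinct,\quad and $u$ has no zero entry.}
\end{equation}
Indeed, $X$ and $Y$ have no isolated points, and we can take $u=1+(e^{i\eps}-1)J$ for small $\eps>0$, where $J$ is the projection with all entries equal to $1/k$. In view of Theorem \ref{thm:factor}, the next claim finishes the proof.

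\begin{Claim}
If \eqref{eq:generic} holds, then $P:=\rho(A)''$ is the factor $\Mk\otimes N$.
\end{Claim}

\begin{proof}
Choosing $f$ and $g$ equal to $1$ at one of the marked points and to $0$ at the others, we see that $P$ contains all the projections
\[
E_{jj}\otimes\sigma_j(p_s)\qquad\text{and}\qquad uE_{jj}u^*\otimes\sigma_j(q_t).
\]
Summing over $s$ and over $t$, it contains all $E_{jj}\otimes1$ and $uE_{jj}u^*\otimes1$. Since
\[
E_{ii}\,(uE_{11}u^*)\,E_{jj}=u_{i1}\overline{u_{j1}}\,E_{ij}
\]
and the coefficient is non-zero, $P$ contains $\Mk\otimes1$. Hence $P=\Mk\otimes Q$ for a von Neumann subalgebra $Q\subseteq N$. Taking entries of $\rho(a)$ and of the projections above, we find that $Q$ contains $\sigma_j(A_0)$, $\sigma_j(p_s)$ and $\sigma_j(q_t)$ for all $j,s,t$. These generate $N$, so $Q=N$.
\end{proof}

\section{Free products of matrix algebras}\label{sec:matrix}

The relative position of two copies of $\Mn$ is described by a unitary matrix. We will see that the phases of two of its entries can serve as free generators, provided the entries are invertible.

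\subsection{Unitaries with invertible entries}

\begin{Lemma}\label{lem:invertible}
Let $N$ be a tracial von Neumann algebra. Every unitary in $\Mn(N)$ is a norm limit of unitaries all of whose entries are invertible.
\end{Lemma}

\begin{proof}
Invertibility of a given entry is an open condition, and a finite intersection of dense open sets is dense. After permuting rows and columns, it therefore suffices to make the entry $u_{11}$ of a unitary $u$ invertible.

Write $u_{11}=v|u_{11}|$ with $v$ unitary, and replace this entry by $v(|u_{11}|+\eps)$. Apply the Gram--Schmidt process to the columns $c_1,\ldots,c_n$ of the resulting matrix:
\[
b_j=c_j-\sum_{i<j}w_iw_i^*c_j,\qquad w_j=b_j(b_j^*b_j)^{-1/2}.
\]
For $\eps=0$ this returns $u$. So for small $\eps>0$ it is well defined, and the matrix $w$ with columns $w_1,\ldots,w_n$ is close to $u$. Being an invertible isometry, $w$ is unitary. Its $(1,1)$ entry $v(|u_{11}|+\eps)(c_1^*c_1)^{-1/2}$ is invertible.
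\end{proof}

\subsection{Proof of Theorem \ref{thm:matrix}}
Let $A=A_0*\Mn*\Mn$, with matrix units $e_{ij}$ and $f_{ij}$ in the two copies of $\Mn$. Let $\varphi=\tau\circ\pi$ be a trace, where $\pi:A\to M$.

\medskip
\noindent{\bf Step 1: a normal form.}
The matrix units $\pi(e_{ij})$ identify $(M,\tau)$ with $(\Mn\otimes N,\tr_n\otimes\tau_N)$ for a tracial von Neumann algebra $N$, in such a way that $\pi(e_{ij})=E_{ij}$. The projections $\pi(e_{11})$ and $\pi(f_{11})$ both have center-valued trace $1/n$. If $v$ is a partial isometry from the first to the second, then $u=\sum_i\pi(f_{i1})v\pi(e_{1i})$ is a unitary with $\pi(f_{ij})=uE_{ij}u^*$.

By Lemmas \ref{lem:invertible} and \ref{lem:continuity}, we may assume that all entries of $u$ are invertible. Multiplying $u$ on the right by a unitary in $1\otimes N$ does not change $\pi$, so we may also assume that $u_{11}$ is positive. Take polar decompositions $u_{21}=v_1|u_{21}|$ and $u_{12}=|u_{12}^*|v_2$, and put $D(z)=\operatorname{diag}(1,z,1,\ldots,1)$. Then
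\[
u=D(v_1)\,w\,D(v_2),
\]
where $w$ is a unitary whose entries $w_{11},w_{21},w_{12}$ are positive and invertible.

\medskip
\noindent{\bf Step 2: freeing the two phases.}
Let $B_0\subseteq N$ be the separable unital $C^*$-algebra generated by the entries of $w$ and of the elements of $\pi(A_0)$. Let $B=B_0*C(\T)*C(\T)$, and let $z_1,z_2$ be the generating unitaries of the two copies of $C(\T)$. Put $U=D(z_1)\,w\,D(z_2)$ and define $\Theta:A\to\Mn(B)$ by
\[
\Theta|_{A_0}=\pi|_{A_0},\qquad \Theta(e_{ij})=E_{ij},\qquad \Theta(f_{ij})=UE_{ij}U^*.
\]
If $\beta:B\to N$ is the inclusion on $B_0$ and sends $z_i$ to $v_i$, then $\pi=(\id\otimes\beta)\circ\Theta$.

\begin{Claim}
$\Theta$ is surjective.
\end{Claim}

\begin{proof}
The image is $\Mn(C)$ for a unital $C^*$-subalgebra $C\subseteq B$. The $(i,1)$ entry of $\Theta(f_{j1})$ is $U_{ij}U_{11}^*$, and $U_{11}=w_{11}$ is positive and invertible. Taking $i=j=1$ gives $U_{11}^2\in C$. Hence $U_{11}^{-1}\in C$, and so every $U_{ij}$ lies in $C$. Now $U_{21}=z_1w_{21}$ and $U_{12}=w_{12}z_2$ are polar decompositions of invertible elements of $C$, so $z_1,z_2\in C$. It follows that $C$ contains the entries of $w=D(z_1)^*UD(z_2)^*$. It also contains the entries of the elements of $\pi(A_0)$, and therefore $C=B$.
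\end{proof}

Consider the continuous map $\Traces{B}\to\Traces{A}$ given by $\psi\mapsto(\tr_n\otimes\psi)\circ\Theta$. It sends $\tau_N\circ\beta$ to $\varphi$. It also sends extreme traces to extreme traces: if $\sigma(B)''$ is a factor, then by the claim $(\id\otimes\sigma)\circ\Theta$ generates the factor $\Mn\otimes\sigma(B)''$. By Theorem \ref{thm:commutative}, $\tau_N\circ\beta$ is a limit of extreme traces. Hence so is $\varphi$. \qed

\begin{Rmk}\label{rmk:fd}
Call a trace \emph{finite-dimensional} if it generates a finite-dimensional von Neumann algebra. For the algebras of Theorems \ref{thm:commutative} and \ref{thm:matrix}, every such trace is a limit of finite-dimensional extreme traces. Indeed, if $M$ is finite-dimensional, then Step 1 of \S\ref{sec:commutative} yields a finite convex combination of finite-dimensional extreme traces on $B$. These can be used as the $\psi_j$ in Step 2, and then $\Mk\otimes N$ is finite-dimensional. In \S\ref{sec:matrix} the trace $\tau_N\circ\beta$ is finite-dimensional when $M$ is, and the map $\Traces{B}\to\Traces{A}$ preserves finite-dimensionality.
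\end{Rmk}

\begin{thebibliography}{OSV23}

\bibitem[Dab10]{Dab10}
Yoann Dabrowski.
\newblock A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption.
\newblock {\em Journal of Functional Analysis}, 258(11):3662--3674, 2010.

\bibitem[Dix77]{Dix77}
Jacques Dixmier.
\newblock {\em $C^*$-algebras}.
\newblock North-Holland, 1977.

\bibitem[GIV26]{GIV26}
David Gao, Adrian Ioana, and Itamar Vigdorovich.
\newblock Characters of surface groups.
\newblock arXiv:2605.02242, 2026.

\bibitem[IPP08]{IPP08}
Adrian Ioana, Jesse Peterson, and Sorin Popa.
\newblock Amalgamated free products of weakly rigid factors and calculation of their symmetry groups.
\newblock {\em Acta Mathematica}, 200(1):85--153, 2008.

\bibitem[ISV24]{ISV24}
Adrian Ioana, Pieter Spaas, and Itamar Vigdorovich.
\newblock Trace spaces of full free product $C^*$-algebras.
\newblock arXiv:2407.15985, 2024.

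\bibitem[KR86]{KR86}
Richard~V. Kadison and John~R. Ringrose.
\newblock {\em Fundamentals of the theory of operator algebras, Volume II}.
\newblock Academic Press, 1986.

\bibitem[LOS78]{LOS78}
Joram Lindenstrauss, Gunnar Olsen, and Yaki Sternfeld.
\newblock The Poulsen simplex.
\newblock {\em Annales de l'Institut Fourier}, 28(1):91--114, 1978.

\bibitem[MR21]{MR21}
Magdalena Musat and Mikael R{\o}rdam.
\newblock Factorizable maps and traces on the universal free product of matrix algebras.
\newblock {\em International Mathematics Research Notices}, 2021(23):17951--17970, 2021.

\bibitem[OSV23]{OSV23}
Joav Orovitz, Raz Slutsky, and Itamar Vigdorovich.
\newblock The space of traces of the free group and free products of matrix algebras.
\newblock arXiv:2308.10955, 2023.

\bibitem[OZ76]{OZ76}
Catherine~L. Olsen and William~R. Zame.
\newblock Some $C^*$-algebras with a single generator.
\newblock {\em Transactions of the American Mathematical Society}, 215:205--217, 1976.

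\bibitem[Pou61]{Pou61}
Ebbe~T. Poulsen.
\newblock A simplex with dense extreme points.
\newblock {\em Annales de l'Institut Fourier}, 11:83--87, 1961.

\bibitem[Sak71]{Sak71}
Sh\^oichir\^o Sakai.
\newblock {\em $C^*$-algebras and $W^*$-algebras}.
\newblock Springer, 1971.

\bibitem[Wog69]{Wog69}
Warren Wogen.
\newblock On generators for von Neumann algebras.
\newblock {\em Bulletin of the American Mathematical Society}, 75:95--99, 1969.

\end{thebibliography}

\end{document}
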